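\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Exact Identifiability Conditions for Blind Gain and Phase Calibration with Subspace or Joint Sparsity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In blind gain and phase calibration (BGPC), one recovers a vector $\lambda\in\bbC^n$ and a matrix $X$ with $N$ columns from $\diag(\lambda)AX$. When $A$ is the discrete Fourier transform (DFT) and $X$ has $s$ nonzero rows at unknown locations, this is multichannel blind deconvolution with jointly sparse channels. Li, Lee and Bresler proved that $N\geq s$ generic channels suffice if the support is not periodic. They conjectured that $N\geq\frac{n-1}{n-s}$ suffices for an unspecified family of ``good'' supports.

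We determine the good supports for every $N\geq2$ and every finite abelian group. A support $J$ is good if and only if $N(|J+H|-|J|)\geq|H|$ for all nonzero subgroups $H$, with two explicit corrections: a coset of size $N+1$ with one point removed is also good, and for $N=2$ certain reflected complements of $J$ must be translates of $J$. For the one-dimensional DFT and $2\leq s\leq n-2$, good supports therefore exist exactly when $N\geq\frac{n}{n-s}$. The same threshold is exact for generic dictionaries, for which the known sufficient condition was $n>2s$ and $N\geq\frac{n-1}{n-2s}$. The proofs rest on a reconstruction theorem for subspaces that are not assumed to be in general position.

\bigskip
\noindent\textbf{\textit{Index terms---}} uniqueness, sample complexity, blind gain and phase calibration, multichannel blind deconvolution, joint sparsity, Dilworth truncation, multiview variety
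\end{abstract}

\section{Introduction}
Blind gain and phase calibration (BGPC) is the bilinear inverse problem of separating unknown sensor gains $\lambda$ from unknown signals $AX$, given $Y=\diag(\lambda)AX$. It models inverse rendering \cite{Nguyen}, synthetic aperture radar autofocus \cite{Morrison}, and multichannel blind deconvolution. The number $N$ of columns of $X$ counts images, snapshots or channels. One would like to know the smallest $N$ for which the solution is unique.

Li, Lee and Bresler \cite{LLB} studied this question when $A$ is the $n\times n$ DFT matrix and the columns of $X$ share an unknown support $J$ of size $s$. Uniqueness can then hold only up to scaling and circular shift. For generic signals, they showed that $N\geq s$ is sufficient if $J$ is not periodic, and that $N\geq\frac{n-1}{n-s}$ is necessary. Between these bounds, their experiments showed an irregular dependence on $J$. With $n=10$, about 60\% of the non-periodic supports were good for $(s,N)=(5,2)$, none for $(7,3)$, and all for $(7,4)$.

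In this paper, we close this gap for every support. Theorem \ref{thm:main} is a necessary and sufficient condition for generic identifiability, in terms of the position of $J$ relative to the subgroups of the index group. It covers the DFT in any number of dimensions, determines the range in which \cite[Conjecture 4.10]{LLB} holds, and accounts for the three numerical observations above.

The remainder of this section sets up the problem and reviews earlier work. Section \ref{sec:general} develops the general theory, which concerns the recovery of a subspace from the directions of the rows of its signal matrices. Sections \ref{sec:subspace} and \ref{sec:joint} apply it to subspace and joint sparsity constraints, and Section \ref{sec:discussion} lists open problems. Two proofs that are needed only for $N=2$ are deferred to the appendices.

\subsection{Notations}
A vector is \emph{non-vanishing} if it has no zero entry. Entrywise product and division are written $\odot$ and $./$. The submatrix of $A$ with rows $P$ and columns $J$ is $A^{(P,J)}$, and $\calC(A)$ is the column space of $A$. A property holds for \emph{generic} points if it holds outside a proper algebraic subset. It then holds for almost all complex points and for almost all real points.

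For a subspace $U$ of a direct sum $\bigoplus_{i\in I}W_i$ and a set $P\subset I$, we write $U_P$ for the projection of $U$ to $\bigoplus_{i\in P}W_i$. The annihilator of $U$ is $U^\perp\subset\bigoplus_iW_i^*$. In $\bbC^I$ we use the bilinear pairing $\sum_iy_iy'_i$, without conjugation. The parts of a partition are nonempty.

Throughout, $G$ is an abelian group of order $n\geq2$ with character group $\widehat G$. The DFT of $f\in\bbC^G$ is $\hat f(\chi)=\sum_g\chi(g)f(g)$, and $F$ is its matrix. The one-dimensional DFT is the case $G=\bbZ_n$. For a subgroup $H$, the characters that are trivial on $H$ form the subgroup $H^\perp$, of index $|H|$ in $\widehat G$. For a nonempty set $J\subset G$, put
\[
L_J=\{\hat f:\supp f\subset J\}\subset\bbC^{\widehat G},\qquad d_H(J)=|J+H|-|J|.
\]
Thus $d_H(J)$ is the number of points that must be added to $J$ to obtain a union of cosets of $H$. A coset is \emph{split} if it meets both $J$ and its complement $J^c$.

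\subsection{Problem Statement}
Given $A\in\bbC^{n\times m}$ and $Y=\diag(\lambda_0)AX_0$, consider
\begin{align*}
\text{(BGPC)}\qquad\text{find}~~&(\lambda,X),\\
\text{s.t.}~~&\diag(\lambda)AX=Y,\quad\lambda\in\bbC^n,\quad X\in\Omega_{\mathcal X}.
\end{align*}
We always assume that $\lambda_0$ is non-vanishing and that $N\geq2$. There are two scenarios.

(I) \emph{Subspace constraint.} The matrix $A$ has full column rank and $\Omega_{\mathcal X}=\bbC^{m\times N}$. The pair $(\lambda_0,X_0)$ is \emph{identifiable up to scaling} if every solution has the form $(\lambda_0/\sigma,\sigma X_0)$.

(II) \emph{Joint sparsity constraint.} The set $\Omega_{\mathcal X}$ consists of the matrices with at most $s$ nonzero rows, and $X_0$ has row support $J$ with $|J|=s$. For $A=F$, the pair $(\lambda_0,X_0)$ is \emph{identifiable up to scaling and shift} if, for every solution, $\lambda_0./\lambda=(\sigma\chi(g))_{\chi\in\widehat G}$ for some $\sigma\neq0$ and $g\in G$. In that case $X$ is $\sigma$ times the translate of $X_0$ by $g$. We call $J$ \emph{$N$-good} if this holds for generic $X_0$ supported on $J$.

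The omitted case $N=1$ is trivial for $A=F$. A generic signal can be filtered into an impulse, so it is identifiable only if $s=1$.

\subsection{Related Work}
Li, Lee and Bresler returned to BGPC in \cite{LLB2}, assuming that $A$ is generic. They proved that $N\geq\frac{n-1}{n-m}$ is sufficient under a subspace constraint, and that $n>2s$ and $N\geq\frac{n-1}{n-2s}$ are sufficient under a joint sparsity constraint. These theorems do not cover a prescribed matrix such as $F$. Mulleti, Lee and Eldar \cite{MLE} identify $s$-sparse channels, two of which are coprime, from $2s^2$ Fourier measurements. Wang et al.\ \cite{Wang} give algorithmic guarantees for jointly sparse deconvolution with sufficiently many channels. We know of no earlier characterization of the good supports.

We use Lov\'asz's formula for the intersection of a family of subspaces with a generic hyperplane \cite{Lovasz,RW}. The known-support criterion in Theorem \ref{thm:subspace} is a direct consequence of it. Similar counts govern parallel redrawings \cite{Whiteley} and Hadamard products of linear spaces \cite{ADT}. Our passage from extremal partitions to subgroups is in the spirit of Hamidoune's isoperimetric method \cite{Hamidoune}.

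The main difficulty is the unknown support, which leads to a reconstruction problem for what are called multiview varieties in computer vision. Hartley and Schaffalitzky \cite{HS}, and later Ito, Miura and Ueda \cite{IMU}, showed that \emph{generic} linear projections are determined by their multiview variety, provided that it is a proper subvariety. The exception is a hypersurface in a product of projective lines, which has a second, dual reconstruction. The ambiguities that we find for $N=2$ are built from this duality. The projections arising in BGPC are far from generic, and Theorems \ref{thm:three} and \ref{thm:two} replace genericity by explicit conditions.

For hypersurfaces in a product of lines, reconstruction is closely related to recovering a matrix from its principal minors \cite{ES,Loewy,Ahmadieh,CGGR}. Dualizing a core in Section \ref{sec:two} is the counterpart of the cut-transpose operation of \cite{Ahmadieh,CGGR}. The idea of comparing two realizations through their stresses at a generic point comes from global rigidity \cite{Connelly}.

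\section{Identifiability of a Subspace from Directions}\label{sec:general}
Unknown gains erase the scale of each row of $AX_0$ and preserve its direction. In this section, we ask when these directions determine the signal subspace. The induction requires a slightly more general setting.

\subsection{Arrangements and Direction Varieties}
\begin{definition}
An \emph{arrangement} is a subspace $U\subset\bigoplus_{i\in I}W_i$ that projects onto each $W_i$, where $I$ is finite and $2\leq\dim W_i<\infty$. Its \emph{direction variety} $V(U)\subset\prod_i\bbP(W_i)$ is the Zariski closure of the set of points $([u_i])_{i\in I}$, where $u\in U$ has no zero component. Two arrangements are \emph{equivalent} if $U'=c\odot U$ for a non-vanishing $c\in\bbC^I$.
\end{definition}
The variety $V(U)$ is irreducible. For $u\in U$ with no zero component, define
\[
\Lambda(u)=\{a\in\bbC^I:a\odot u\in U\},\qquad
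\Omega(u)=\{w\in U^\perp:w_i(u_i)=0\text{ for all }i\}.
\]
The elements of $\Omega(u)$ are the \emph{stresses} at $u$. The map $w\mapsto(w_i(u_i))_i$ sends $U^\perp$ onto $\Lambda(u)^\perp$. Hence
\begin{equation}\label{eq:count}
\dim\Omega(u)=\dim U^\perp-|I|+\dim\Lambda(u).
\end{equation}
The elements of $U$ with the same directions as $u$ form a dense subset of $\Lambda(u)\odot u$. So for generic $u$,
\begin{equation}\label{eq:dim}
\dim V(U)=\dim U-\dim\Lambda(u),\qquad\operatorname{codim}V(U)=\dim\Omega(u).
\end{equation}
We call $U$ \emph{rigid} if $\Lambda(u)$ consists of the constant vectors for generic $u$.

\begin{theorem}[Lov\'asz \cite{Lovasz}; see \cite{RW} for a full proof]
Let $E_i$, $i\in I$, be nonzero subspaces of a finite-dimensional complex vector space, and let $\mathcal H$ be a generic hyperplane. Then
\[
\dim\sum_{i\in I}(E_i\cap\mathcal H)=\min_\Pi\sum_{P\in\Pi}\Bigl(\dim\sum_{i\in P}E_i-1\Bigr),
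\]
where $\Pi$ ranges over the partitions of $I$.
\end{theorem}
Take $E_i=W_i^*\subset U^*$ and $\mathcal H=u^\perp$. The sum on the left is then the annihilator of $\Lambda(u)\odot u$, and we obtain
\begin{equation}\label{eq:lovasz}
\dim V(U)=\min_\Pi e(\Pi),\qquad\text{where }e(\Pi)=\sum_{P\in\Pi}(\dim U_P-1).
\end{equation}

A set $P\subset I$ is a \emph{separator} if $V(U)=V(U_P)\times V(U_{P^c})$. The minimal nonempty separators are the \emph{components} of $U$. We call $U$ \emph{connected} if $I$ is its only component. These notions depend only on $V(U)$.

\begin{lemma}\label{lem:conn}
\begin{enumerate}
\item $U$ is rigid if and only if $e(\Pi)\geq\dim U-1$ for all $\Pi$.
\item $U$ is connected if and only if $e(\Pi)\geq\dim U$ for all $\Pi$ with at least two parts. In particular, a connected arrangement is rigid.
\item The components form a partition $\Pi_0$ of $I$. Each $U_P$, $P\in\Pi_0$, is connected, $V(U)=\prod_{P\in\Pi_0}V(U_P)$, and $\dim V(U)=e(\Pi_0)$.
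\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from \eqref{eq:dim} and \eqref{eq:lovasz}. By irreducibility, $P$ is a separator exactly when $\dim V(U_P)+\dim V(U_{P^c})=\dim V(U)$. By \eqref{eq:lovasz}, this says that $P$ is a union of parts of a minimizing partition. So $U$ is connected exactly when $\{I\}$ is the only minimizer, which is Part 2. Separators are closed under complement and intersection, and the separators of $U_P$, for a separator $P$, are separators of $U$. Together with Part 2, this gives Part 3.
\end{proof}

Our main example is $U=L\otimes\bbC^N$, the space of $|I|\times N$ matrices whose columns lie in a subspace $L\subset\bbC^I$. Here $u_i$ is the $i$th row of $u$. We write $V_N(L)=V(L\otimes\bbC^N)$, and call $L$ \emph{$N$-rigid} or \emph{$N$-connected} if $L\otimes\bbC^N$ is a rigid or connected arrangement. If $L$ lies in a coordinate hyperplane, we put $V_N(L)=\emptyset$.

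\begin{lemma}\label{lem:reduce}
Let $L$ be $N$-rigid, let $\dim L'\leq\dim L$, and let $u\in L\otimes\bbC^N$ be generic. There is a non-vanishing $x$ with $x\odot u\in L'\otimes\bbC^N$ if and only if $V_N(L')=V_N(L)$. If $L'=c\odot L$ with $c$ non-vanishing, every such $x$ is a multiple of $c$.
\end{lemma}
\begin{proof}
The directions of the elements of $L'\otimes\bbC^N$ form a constructible dense subset of $V_N(L')$. So $x$ exists if the two varieties are equal, and does not exist if $V_N(L)\not\subset V_N(L')$. An inclusion is an equality, because $\dim V_N(L')\leq N\dim L-1=\dim V_N(L)$. If $L'=c\odot L$, then $x./c\in\Lambda(u)$.
\end{proof}

\subsection{Three or More Signals}
Suppose that $U$ is connected and $V(U')=V(U)$. Then $U'$ is connected as well. Both are rigid, so $\bbP(U)$ and $\bbP(U')$ map birationally to the common variety. For generic $u\in U$, there is therefore a non-vanishing vector $x=x(u)$, unique up to a scalar, with $x\odot u\in U'$. We call $x$ the \emph{relative gain}. Its ratios $x_i/x_j$ are rational functions on $\bbP(U)$. We say that $x$ is \emph{constant on} $P$ if these ratios are constant for all $i,j\in P$. By rigidity, $U$ and $U'$ are equivalent if and only if $x$ is constant on $I$.

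A \emph{circuit} is a minimal set $C\subset I$ with $V(U_C)\neq\prod_{i\in C}\bbP(W_i)$. A circuit has at least two elements, and $U_C$ is connected. By \eqref{eq:dim}, a generic $u$ has nonzero stresses supported in $C$, and each of them has support exactly $C$. We regard the components $w_i$ of a stress as linear forms on $U$.

\begin{lemma}\label{lem:key}
Let $U$ be connected, $V(U')=V(U)$, and $u\in U$ generic. Let $w\neq0$ be a stress at $u$ supported on a circuit $C$. Then $\sum_kw_k=0$ is, up to a scalar, the only linear relation among the forms $w_k$, $k\in C$. For distinct $i,j\in C$, the differential at $u$ satisfies
\[
d\log(x_i/x_j)\in\spn\{w_k:k\in C\setminus\{i,j\}\}.
\]
Moreover, $w./x$ is a stress of $U'$ at $x\odot u$.
\end{lemma}
\begin{proof}
If $\sum_ka_kw_k=0$ on $U$, then $((a_k-a_i)w_k)_k$ is a stress that vanishes at $i$. It is therefore zero, and $a$ is constant on $C$.

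Normalize one entry of $x$ to be $1$. Let $w'$ be a stress of $U'$ at $x(u)\odot u$, and let $\xi\in U$. The form $w'$ annihilates $x(u+\tau\xi)\odot(u+\tau\xi)$, and $w'_k(u_k)=0$ for all $k$. Hence
\begin{equation}\label{eq:curve}
\sum_kx_k(u+\tau\xi)\,w'_k(\xi_k)=0\qquad\text{for all small }\tau.
\end{equation}
At $\tau=0$, this says that $x(u)\odot w'\in\Omega(u)$. The two stress spaces have the same dimension by \eqref{eq:dim}, so we can choose $w'$ with $x(u)\odot w'=w$. Differentiating \eqref{eq:curve} at $\tau=0$ now gives the identity of quadratic forms
\[
\sum_{k\in C}w_k\cdot d\log x_k=0\quad\text{on }U.
\]
Restrict it to the subspace where $w_k=0$ for all $k\neq i,j$. There $w_j=-w_i$ is a nonzero form, so $d\log x_i-d\log x_j$ vanishes on this subspace.
\end{proof}

When a circuit has only one stress, we exchange the roles of signals and stresses.
\begin{lemma}\label{lem:dual}
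Suppose that $I$ is a circuit of $U$ and that $V(U)$ is a hypersurface. Regard $R=U^\perp$ as a subspace of $\bigoplus_iR_{\{i\}}$. Then $R$ is a connected arrangement of dimension $|I|$. The rational map $\bbP(U)\dashrightarrow\bbP(R)$ that sends $u$ to its stress is dominant.
\end{lemma}
\begin{proof}
Since $U$ is rigid, \eqref{eq:count} gives $\dim R=|I|$. Let $\emptyset\neq P\subsetneq I$. The arrangement $U_{P^c}$ has no generic stress, so $\dim(U_{P^c})^\perp\leq|P^c|-1$ by \eqref{eq:count}. This space is the kernel of $R\to R_P$, and hence $\dim R_P\geq|P|+1$. Thus $R$ is an arrangement, and it is connected by Lemma \ref{lem:conn}.

If $w$ is the stress at a generic point, the fiber over $[w]$ lies in the common kernel of the forms $w_i$. By the first assertion of Lemma \ref{lem:key}, this kernel has codimension $|I|-1$. The image therefore has dimension at least $|I|-1=\dim\bbP(R)$.
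\end{proof}

\begin{theorem}\label{thm:three}
Let $N\geq3$, and let $U$ be a connected arrangement such that $N$ divides $\dim U_P$ for every $P\subset I$. Then every arrangement $U'$ with $V(U')=V(U)$ is equivalent to $U$. In particular, if $L$ is $N$-connected and $V_N(L')=V_N(L)$, then $L'=c\odot L$ for a non-vanishing $c$.
\end{theorem}
\begin{proof}
We use induction on $\dim U$ and, for fixed dimension, on $|I|$. The case $|I|=1$ is trivial. If $|I|\geq2$, connectedness implies that there is a circuit $C$. We first show that $x$ is constant on $C$.

\emph{Case 1: a generic $u$ has two independent stresses $w,\tilde w$ supported on $C$.} For each $k\in C$, the forms $w_k$ and $\tilde w_k$ are independent, since no nonzero combination of $w$ and $\tilde w$ vanishes at $k$. Suppose that $\sum_ka_kw_k=\sum_kb_k\tilde w_k$ on $U$, and fix $i\in C$. Then
\[
\bigl((a_k-a_i)w_k-(b_k-b_i)\tilde w_k\bigr)_{k\in C}
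\]
is a stress that vanishes at $i$, so it is zero. Hence $a$ is constant and $\sum_ka_kw_k=0$. The spans of the $w_k$ and of the $\tilde w_k$ thus meet only in zero. By Lemma \ref{lem:key}, $d\log(x_i/x_j)=0$ for $i,j\in C$.

\emph{Case 2: $V(U_C)$ is a hypersurface.} Let $R=(U_C)^\perp$ and $R'=(U'_C)^\perp$, and let $w$ be the stress on $C$ at a generic $u$. By Lemmas \ref{lem:key} and \ref{lem:dual}, $w$ and $w./x$ are generic elements of $R$ and $R'$. They have the same directions. Hence $R_{\{i\}}=R'_{\{i\}}$ for all $i$, $V(R)=V(R')$, and the relative gain of this pair is $1./x$. The arrangement $R$ is connected, and all the numbers
\[
\dim R_P=\sum_{i\in P}\dim W_i-\dim U_C+\dim U_{C\setminus P}
\]
are divisible by $N$. Finally,
\[
\dim U\geq\dim U_C=\sum_{i\in C}\dim W_i-|C|\geq(N-1)|C|>|C|=\dim R.
\]
By induction, $R$ and $R'$ are equivalent. So $x$ is constant on $C$.

Replacing $U'$ by an equivalent arrangement, we may assume that $x_i=x_j$ for all $i,j\in C$. Then $U'_C=U_C$. In both arrangements, merge the indices in $C$ into a single index with space $U_C$. The new direction varieties are equal, because $x$ takes a single value on $C$. Connectedness is inherited by Lemma \ref{lem:conn}, and so is divisibility. Induction on $|I|$ completes the proof.
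\end{proof}

\subsection{Two Signals}\label{sec:two}
For $N=2$, duality does not lower the dimension, and it produces actual ambiguities. To describe them, let $a_i\in L^*$ be the coordinate forms of $L\subset\bbC^I$, and define
\[
\kappa(P)=\dim L_P+\dim L_{P^c}-\dim L=\dim\bigl(\spn\{a_i\}_{i\in P}\cap\spn\{a_i\}_{i\notin P}\bigr).
\]
This function is symmetric and submodular. The intersection on the right consists of the forms on $L_P$ that annihilate all vectors of $L$ supported in $P$. If $L$ is $2$-connected, then $\kappa(P)\geq1$ for $\emptyset\neq P\subsetneq I$, by Lemma \ref{lem:conn}.

\begin{definition}
Let $P_1,\dots,P_h$ be a partition of $I$ with $\kappa(P_k)=1$ for all $k$, and let $b_k$ span the above intersection for $P=P_k$. The subspace
\[
Q=\{(b_1(y),\dots,b_h(y)):y\in L\}\subset\bbC^h
\]
is a \emph{core} of $L$. It is \emph{balanced} if $\dim Q=h/2$. It is \emph{self-dual} if $Q^\perp=c\odot Q$ for a non-vanishing $c$.
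\end{definition}
The kernel of $b_k$ in $L_{P_k}$ consists of the vectors of $L$ supported in $P_k$. Therefore
\begin{equation}\label{eq:core}
L=\Bigl\{y\in\bigoplus_kL_{P_k}:(b_1(y),\dots,b_h(y))\in Q\Bigr\}.
\end{equation}
Conversely, if a $2$-connected $L$ satisfies \eqref{eq:core} with $h\geq2$ and nonzero forms $b_k$ on $L_{P_k}$, then $\kappa(P_k)=1$ and $Q$ is a core. For $S\subset\{1,\dots,h\}$ and $P_S=\bigcup_{k\in S}P_k$, equation \eqref{eq:core} gives
\begin{equation}\label{eq:coredim}
\dim L_{P_S}=\dim Q_S+\sum_{k\in S}(\dim L_{P_k}-1).
\end{equation}

\begin{lemma}\label{lem:gale}
Every core of a $2$-connected subspace is $2$-connected. If $Q\subset\bbC^h$ is $2$-connected and $\dim Q=h/2$, then its whole index set is a circuit, and $V_2(Q^\perp)=V_2(Q)$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:coredim} and Lemma \ref{lem:conn}. For the second, $V_2(Q)$ has dimension $h-1$. A circuit other than the whole index set would therefore be a proper separator, so Lemma \ref{lem:dual} applies. Write the stress at $u$ as $w_k=\det(v_k,\cdot)$ with $v_k\in\bbC^2$. Then $v$ is a generic element of $Q^\perp\otimes\bbC^2$, and $w_k(u_k)=0$ says that $[v_k]=[u_k]$.
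\end{proof}

\begin{theorem}\label{thm:two}
For a $2$-connected subspace $L$, the following are equivalent:
\begin{enumerate}
\item Every $L'$ with $V_2(L')=V_2(L)$ has the form $c\odot L$ with $c$ non-vanishing.
\item Every balanced core of $L$ is self-dual.
\end{enumerate}
\end{theorem}
The proof is in Appendix \ref{app:two}.

\section{BGPC with a Subspace Constraint}\label{sec:subspace}
When the subspace is known, generic identifiability is the same as rigidity.
\begin{theorem}\label{thm:subspace}
Let $A\in\bbC^{n\times m}$ have full column rank and no zero row. Under a subspace constraint, $(\lambda_0,X_0)$ is identifiable up to scaling for generic $X_0$ if and only if every partition $\Pi$ of the rows satisfies
\[
N\Bigl(\sum_{P\in\Pi}\rank A^{(P,:)}-m\Bigr)\geq|\Pi|-1.
\]
\end{theorem}
\begin{proof}
For generic $X_0$, the matrix $u=AX_0$ has no zero row. The map $(\lambda,X)\mapsto\lambda_0./\lambda$ is then a bijection from the solutions to the non-vanishing vectors in $\Lambda(u)$. These vectors are dense in $\Lambda(u)$. Now apply Part 1 of Lemma \ref{lem:conn}.
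\end{proof}

For Fourier subspaces, only partitions into cosets need to be checked.
\begin{lemma}\label{lem:fourier}
Let $\emptyset\neq J\subset G$.
\begin{enumerate}
\item Let $H$ be a subgroup and $P=\chi H^\perp$. The space $(L_J)_P$ depends on $J$ only through $J+H$, and has dimension $|J+H|/|H|$. The number $\kappa(P)$ equals the number of split cosets of $H$. If $H$ is the only split coset, the form $b$ associated with $P$ is $\hat f\mapsto\sum_{g\in H}\chi(g)f(g)$.
\item The components of $L_J\otimes\bbC^N$ are the cosets of $H^\perp$ for some subgroup $H$. For this subgroup, $\dim V_N(L_J)=N|J+H|-|H|$.
\item $L_J$ is $N$-rigid if and only if $Nd_H(J)\geq|H|-1$ for all subgroups $H$. It is $N$-connected if and only if $Nd_H(J)\geq|H|$ for all subgroups $H\neq\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The restriction of $\hat f$ to $P$ is the DFT on $G/H$ of the function $E\mapsto\sum_{g\in E}\chi(g)f(g)$. This function is arbitrary on the cosets $E$ that meet $J$, and zero on the others. Furthermore, $\hat f$ is supported in $P$ exactly when $\chi f$ is constant on the cosets of $H$. Such an $f$ has one free parameter for each coset contained in $J$, and vanishes on the split cosets. This proves Part 1.

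The space $L_J$ is invariant under translations of $\widehat G$, so these translations permute the components. A translation-invariant partition of a group consists of the cosets of a subgroup. By Part 1, the partition $\Pi$ into cosets of $H^\perp$ has
\[
e(\Pi)=N|J+H|-|H|=N|J|+Nd_H(J)-|H|.
\]
Part 2 and the necessity of the inequalities in Part 3 now follow from Lemma \ref{lem:conn}. Their sufficiency follows from Part 2 and the bound $\dim V_N(L_J)\leq N|J|-1$.
\end{proof}

\begin{corollary}
If $A=F$ and the support $J$ is known, then $(\lambda_0,X_0)$ is identifiable up to scaling for generic $X_0$ if and only if $Nd_H(J)\geq|H|-1$ for all subgroups $H$.
\end{corollary}

\section{BGPC with a Joint Sparsity Constraint}\label{sec:joint}
We now let the support be unknown. Until Section \ref{sec:ext}, we take $A=F$.

\subsection{Ambiguities for Two Channels}
\begin{definition}\label{def:twin}
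Let $H$ be a subgroup with exactly one split coset, and translate $J$ so that this coset is $H$. Let $Z$ be one of the following sets:
\begin{enumerate}
\item $Z=H$ (type I).
\item $Z=H_1\setminus H$, where $H_1\supsetneq H$ is a subgroup that also has exactly one split coset (type II).
\end{enumerate}
If $|J\cap Z|=|Z|/2$, then
\[
J'=(J\setminus Z)\cup\bigl(-(Z\setminus J)\bigr)
\]
is called a \emph{twin} of $J$.
\end{definition}
A twin has the same size as $J$. For example, if $s=n/2$, then $-J^c$ is a twin of type I, with $H=G$. In $\bbZ_{15}$, the set $\{0,1,4,6,9,11,14\}$ has the twin $\{0,2,3,7,8,12,13\}$ of type II, with $H=\{0,5,10\}$ and $H_1=G$. These two sets are not translates of each other.

By Lemma \ref{lem:fourier}, each twin comes with a balanced core of $L_J$, which we call \emph{the core of the twin}. For type I, the parts are the cosets of $H^\perp$, and the core is $Q=L_{J\cap H}\subset\bbC^{\widehat H}$. The identity $\sum_\chi\hat f(\chi)\hat f'(\chi)=|H|\sum_gf(g)f'(-g)$ on $H$ shows that $Q^\perp=L_{J'\cap H}$.

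For type II, the parts are the cosets of $H_1^\perp$ inside $H^\perp$, together with $\widehat G\setminus H^\perp$. Let $D$ and $D'$ be the sets of cosets in $H_1/H$ that meet $J$ and $J'$, respectively. The core is
\[
Q(D)=\{(\hat\varphi,\varphi(0)):\varphi\in\bbC^{H_1/H},\ \supp\varphi\subset D\}.
\]
Here $|D|=|D'|=(|H_1/H|+1)/2$ and $D\cap(-D')=\{0\}$. By the same identity on $H_1/H$, the space $Q(D)^\perp$ is obtained from $Q(D')$ by scaling the last coordinate. In both types, the condition $|J\cap Z|=|Z|/2$ says precisely that the core is balanced.

\begin{lemma}\label{lem:twin}
Let $L_J$ be $2$-connected, and let $J'$ be a twin of $J$.
\begin{enumerate}
\item For generic $X_0\in\bbC^{G\times2}$ supported on $J$, there is a filter $p$ with non-vanishing DFT such that the convolution $p\circledast X_0$ is supported in $J'$.
\item If $J'$ is a translate of $J$, then the core of the twin is self-dual.
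\end{enumerate}
\end{lemma}
\begin{proof}
Consider type I. By Lemmas \ref{lem:gale} and \ref{lem:reduce}, an invertible filter $p$ on $H$ moves the restriction of $X_0$ to $H$ into $J'\cap H$. Extend $p$ by zero to $G$. It remains invertible. Since $J\setminus H$ is a union of cosets of $H$, the signal $p\circledast X_0$ is supported in $J'$.

For type II, it suffices in the same way to find a filter on $H_1$. Choose an extension $\chi$ to $H_1$ of each character of $H$. For $E\in H_1/H$, put $\varphi_\chi(E)=\sum_{g\in E}\chi(g)X_0^{(g,:)}$. This is a generic $\bbC^2$-valued function supported on $D$. By Lemmas \ref{lem:gale} and \ref{lem:reduce}, there are a function $\varphi'_\chi$ supported in $D'$ and nonzero numbers $c(\chi\psi)$ such that
\[
\hat\varphi'_\chi(\psi)=c(\chi\psi)\,\hat\varphi_\chi(\psi)\quad\text{for all }\psi\in\widehat{H_1/H},\qquad\varphi'_\chi(0)=\varphi_\chi(0).
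\]
Each character of $H_1$ occurs exactly once as a product $\chi\psi$, so $c$ is the DFT of an invertible filter $p$ on $H_1$. The functions $\varphi'_\chi$ are the corresponding coset sums of $p\circledast X_0$. On each coset of $H$, the chosen characters span all functions. Hence $p\circledast X_0$ vanishes on the cosets in $(H_1/H)\setminus D'$ and agrees with $X_0$ on $H$. This proves Part 1.

Suppose that $J'=J+g$. The only coset of $H$ split by $J'$ is $H$, so $g\in H$. For type I, it follows that $J'\cap H=(J\cap H)+g$, so $Q^\perp$ is a modulation of $Q$. For type II, it follows that $D'=D$. This proves Part 2.
\end{proof}

The next lemma, proved in Appendix \ref{app:cores}, shows that no other cores need to be examined.
\begin{lemma}\label{lem:cores}
Let $L_J$ be $2$-connected. If the core of every twin of $J$ is self-dual, then every balanced core of $L_J$ is self-dual.
\end{lemma}

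\subsection{Identifiability of Jointly Sparse Signals}
We can now state the main result.
\begin{theorem}\label{thm:main}
Let $G$ be a finite abelian group, $\emptyset\neq J\subset G$, and $N\geq2$. The support $J$ is $N$-good if and only if one of the following conditions holds:
\begin{enumerate}
\item Every subgroup $H\neq\{0\}$ satisfies
\begin{equation}\label{eq:main}
N\bigl(|J+H|-|J|\bigr)\geq|H|,
\end{equation}
and, in the case $N=2$, every twin of $J$ is a translate of $J$.
\item $J$ is obtained by removing one point from a coset of a subgroup of order $N+1$.
\end{enumerate}
If neither condition holds, then for generic $X_0$ supported on $J$ the pair $(\lambda_0,X_0)$ is not identifiable up to scaling and shift.
\end{theorem}
Inequality \eqref{eq:main} is a quantitative form of non-periodicity, since $J$ is periodic exactly when $d_H(J)=0$ for some $H\neq\{0\}$.

\subsubsection{Sufficient Condition}
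\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
Let $X_0$ be generic, and let $(\lambda,X)$ be a solution with $X$ supported in a set $J'$ of size $s$. Since $u=FX_0$ has no zero row, $\lambda$ is non-vanishing. The vector $x=\lambda_0./\lambda$ satisfies $x\odot u\in L_{J'}\otimes\bbC^N$.

Assume Condition 1. By Lemma \ref{lem:fourier}, $L_J$ is $N$-connected. There are finitely many sets $J'$, so we may take $u$ to be generic for all of them in Lemma \ref{lem:reduce}. Hence $V_N(L_{J'})=V_N(L_J)$. It follows that $L_{J'}=c\odot L_J$ for a non-vanishing $c$. For $N\geq3$ this is Theorem \ref{thm:three}. For $N=2$ it follows from Part 2 of Lemma \ref{lem:twin}, Lemma \ref{lem:cores}, and Theorem \ref{thm:two}.

By Lemma \ref{lem:reduce}, $x$ is a multiple of $c$, and $c$ is unique up to a scalar. Both $L_J$ and $L_{J'}$ are invariant under translations of $\widehat G$. Every translate of $c$ is therefore a multiple of $c$. So $c$ is a multiple of a character of $\widehat G$, that is, $x=(\sigma\chi(g))_\chi$ for some $\sigma\neq0$ and $g\in G$.

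Assume Condition 2. Then $N=s$ and $J$ is not periodic, so the argument of \cite[Theorem 4.3]{LLB} applies. Namely, write $X=p\circledast X_0$ with $\hat p=x$. The columns of $X_0$ span all signals supported in $J$, and hence $J+\supp p\subset J'$. Thus $J+g=J'$ for every $g\in\supp p$, which forces $|\supp p|=1$.
\end{proof}

\subsubsection{Necessary Condition}
\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Assume that both conditions fail, and let $X_0$ be generic. There are three cases.

\emph{Case 1: $L_J$ is not $N$-rigid.} Then $\Lambda(FX_0)$ contains infinitely many pairwise non-proportional, non-vanishing vectors. Each yields a solution, while there are only finitely many shifts.

\emph{Case 2: $L_J$ is $N$-connected.} Then \eqref{eq:main} holds, so $N=2$ and some twin $J'$ is not a translate of $J$. Lemma \ref{lem:twin} gives a solution supported in $J'$, which cannot be a scaled shift of $X_0$.

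\emph{Case 3: $L_J$ is $N$-rigid but not $N$-connected.} Let the components be the cosets of $H^\perp$, where $H\neq\{0\}$, and put $d=d_H(J)$. By Lemma \ref{lem:fourier}, $Nd=|H|-1$. In particular, $1\leq d\leq|H|-2$.

We claim that $V_N(L_{J'})=V_N(L_J)$ for every $J'\subset J+H$ of size $s$. Since $d<|H|$, we have $J'+H=J+H$. So $L_{J'}$ and $L_J$ have the same projection to each coset of $H^\perp$, and $V_N(L_{J'})\subset V_N(L_J)$ by Lemma \ref{lem:conn}. These projections are $N$-connected, so each coset of $H^\perp$ lies in one component of $L_{J'}\otimes\bbC^N$. The latter components are thus the cosets of $(H')^\perp$ for some $H'\subset H$. Modulo $|H'|$ we have $d_{H'}(J')\equiv-s\equiv d$, and hence $Nd_{H'}(J')\equiv-1$. It follows that $Nd_{H'}(J')\geq|H'|-1$. Part 2 of Lemma \ref{lem:fourier} gives $\dim V_N(L_{J'})\geq Ns-1$, which proves the claim.

By Lemma \ref{lem:reduce}, each of these $\binom{|J+H|}{d}$ sets supports a solution. It remains to show that one of them is not a translate of $J$. If $J+g\subset J+H$, then $g$ lies in the stabilizer $H_2\supset H$ of $J+H$. If all the sets were translates, we would therefore have
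\[
\binom{|J+H|}{d}\leq|H_2|\leq|J+H|.
\]
This forces $d=1$, and $J+H$ must be a single coset of $H_2$. Then $d_{H_2}(J)=1$, and rigidity gives $|H_2|\leq N+1=|H|$. So Condition 2 holds, contrary to our assumption.
\end{proof}

\subsubsection{Optimal Sample Complexity}
\begin{corollary}\label{cor:cyclic}
Let $G=\bbZ_n$ and $2\leq s\leq n-2$. An $N$-good support of size $s$ exists if and only if $N\geq\frac{n}{n-s}$. In that case every contiguous support of size $s$ is $N$-good. If in addition $n$ is prime, every support of size $s$ is $N$-good.
\end{corollary}
\begin{proof}
Under Condition 1 of Theorem \ref{thm:main}, the bound is \eqref{eq:main} with $H=G$. Under Condition 2, we have $N(n-s)=s(n-s)\geq n$.

Conversely, assume the bound. Let $J$ be contiguous, and let $H\neq\{0\}$ have index $k$. Then $d_H(J)=n-s$ if $s\geq k$, and $d_H(J)=s(|H|-1)$ otherwise. So \eqref{eq:main} holds. If $N=2$, then $s\leq n/2$. For $H\neq G$, the set $J$ then contains no coset of $H$ and meets at least two. The only possible twin is therefore $-J^c$ with $s=n/2$, and this is a translate of $J$.

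If $n$ is prime, then $G$ is the only nonzero subgroup. Since $n\geq4$ is odd, there are no twins.
\end{proof}

Thus, for $2\leq s\leq n-2$, the good supports predicted by \cite[Conjecture 4.10]{LLB} exist when $N>\frac{n-1}{n-s}$, and do not exist when $N=\frac{n-1}{n-s}$. For prime $n$, two generic channels suffice for every support with $s<n/2$.

Theorem \ref{thm:main} also explains the experiments in \cite[Section 4.2.3]{LLB}, where $n=10$. For $(s,N)=(7,3)$, there is no good support because $3\cdot3<10$. For $(7,4)$, inequality \eqref{eq:main} holds for all supports. For $(5,2)$, it holds for the $250$ non-periodic supports, and every twin is a translate of $J$ or of $-J^c$. Such a support is therefore good exactly when $J^c=c-J$ for some $c$. The element $c$ must be odd. Each of its five values gives $2^5$ sets, of which two are periodic, and a non-periodic set arises from at most one $c$. The proportion of good supports is thus exactly $150/250=60\%$.

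\subsection{Extensions of the Model}\label{sec:ext}
Section \ref{sec:general} applies to every dictionary, square or overcomplete. The next theorem gives a condition under which the only remaining ambiguities are those that no number of signals supported on $J$ could remove.
\begin{theorem}\label{thm:dictionary}
Let $A^{(:,J)}$ have full column rank $s$ and no zero row. Assume the following:
\begin{enumerate}
\item $N\bigl(\sum_{P\in\Pi}\rank A^{(P,J)}-s\bigr)\geq|\Pi|$ for every partition $\Pi$ of the rows into at least two parts.
\item Either $N\geq3$, or every balanced core of $\calC(A^{(:,J)})$ is self-dual.
\end{enumerate}
Then, for generic $X_0$ supported on $J$, every solution $(\lambda,X)$ supported in a set $J'$ of size $s$ satisfies $\lambda\odot\calC(A^{(:,J')})=\lambda_0\odot\calC(A^{(:,J)})$.
\end{theorem}
\begin{proof}
Condition 1 says that $\calC(A^{(:,J)})$ is $N$-connected. Apply Lemma \ref{lem:reduce} together with Theorem \ref{thm:three} or \ref{thm:two}.
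\end{proof}

\begin{corollary}
Let $2\leq s\leq n-2$ and $m>s$. For generic $A\in\bbC^{n\times m}$ and generic $X_0$ with $s$ nonzero rows, $(\lambda_0,X_0)$ is identifiable up to scaling under the joint sparsity constraint if and only if $N\geq\frac{n}{n-s}$.
\end{corollary}
\begin{proof}
Let $J'\neq J$ have size $s$, and put $L=\calC(A^{(:,J)})$ and $L'=\calC(A^{(:,J')})$. Then $\dim L_P=\min(|P|,s)$. A partition with a part of size at least $s$ has $e(\Pi)\geq Ns-1$, with strict inequality if it has a second part. Any other partition has $e(\Pi)=Nn-|\Pi|\geq(N-1)n$.

If $N(n-s)<n$, then $Ns-1\geq(N-1)n$. By \eqref{eq:lovasz}, both $V_N(L)$ and $V_N(L')$ equal $(\bbP^{N-1})^n$. So there is a solution supported in $J'$, and identifiability fails.

If $N(n-s)\geq n$, then $L$ is $N$-connected. By Lemma \ref{lem:reduce}, it suffices to show that $V_N(L')\neq V_N(L)$. Vary a column $j'\in J'\setminus J$ of $A$, keeping the other columns, and hence $L$, fixed. For $N=2$, column $j'$ and a second column in $J'$ give a point of $V_2(L')$ that is generic in $(\bbP^1)^n$. It lies outside $V_2(L)$, whose dimension is $2s-1<n$.

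For $N\geq3$, use Theorem \ref{thm:three}. Fix a set $S$ of $s-2$ rows other than rows $1,2,3,4$, and let $\Delta_{ij}=\det A^{(S\cup\{i,j\},J')}$. The ratio $\Delta_{12}\Delta_{34}/(\Delta_{13}\Delta_{24})$ is an invariant of $L'$ under diagonal scaling. It is a nonconstant function of column $j'$, so it generically differs from the same invariant of $L$.
\end{proof}

\section{Discussion}\label{sec:discussion}
Theorem \ref{thm:main} leaves no gap between the necessary and the sufficient conditions for generic jointly sparse signals in the Fourier model. With three or more channels, and apart from Condition 2, the whole cost of not knowing the support is that $|H|-1$ becomes $|H|$ in the subgroup inequalities. With two channels, twins are the only further obstruction.

Our results concern generic signals and exact measurements. They give neither stability bounds nor an efficient way to find the support. For piecewise constant signals, Theorem \ref{thm:dictionary} applies, but we have not reduced its hypotheses to a simple condition on $J$. Channels with different supports are not covered, and an analogue of Theorem \ref{thm:main} for that model would be of interest.

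\appendix
\section{Proof of Theorem \ref{thm:two}}\label{app:two}
Suppose first that $L$ has a balanced core $Q$ that is not self-dual. Define $L'$ by replacing $Q$ with $Q^\perp$ in \eqref{eq:core}, so that $\dim L'=\dim L$. By Lemma \ref{lem:gale}, the pair $(Q,Q^\perp)$ has a relative gain, and this gain is not constant. Applying its $k$th entry to all rows in $P_k$ moves a generic element of $L\otimes\bbC^2$ into $L'\otimes\bbC^2$. Hence $V_2(L')=V_2(L)$, and $L'$ is not equivalent to $L$.

For the converse, let $V_2(L')=V_2(L)$, with relative gain $x$. For nonzero $a\in L^*$ and $u\in L\otimes\bbC^2$, write $a(u)=z_a(1,t_a)$. For the coordinate forms we write $z_i$ and $t_i$. Identify the function fields of $\bbP(L\otimes\bbC^2)$ and $\bbP(L'\otimes\bbC^2)$ through $u\mapsto x\odot u$. The functions $t_i$ are then the same for $L$ and $L'$. All linear algebra with differentials is over this field.

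Let $\calM$ be the matroid represented by the differentials $dt_i$. Its rank function is $\rho(P)=\dim V_2(L_P)$, so its circuits and separators are those of Section \ref{sec:general}. We use elementary facts about matroids, for which see \cite{Oxley}. By Lemma \ref{lem:conn},
\begin{equation}\label{eq:rho}
\rho(P)=2\dim L_P-1\qquad\text{if the restriction of $\calM$ to $P$ is connected.}
\end{equation}
A stress has components $w_i=\det(\zeta_i(1,t_i),\cdot)=z_i\zeta_i\,dt_i$, where $(\zeta_i(1,t_i))_i\in L^\perp\otimes\bbC^2$. Stresses thus correspond to linear relations among the $dt_i$. By Lemma \ref{lem:key}, the corresponding quantities for $L'$ on a circuit are $z'_i=x_iz_i$ and $\zeta'_i=\zeta_i/x_i$.

We say that a function \emph{depends only on $t_P$} if it is algebraic over $\bbC(t_i:i\in P)$, or equivalently, if its differential lies in $\spn\{dt_i\}_{i\in P}$. If $P$ is independent in $\calM$, the partial derivatives $\partial_i=\partial/\partial t_i$ of such a function also depend only on $t_P$. A vector such as $x$, $z$ or $\zeta$ is \emph{local on $P$} if the ratios of its entries in $P$ depend only on $t_P$. The functions $t_i$ and $z_i/z_j$, $i,j\in P$, generate the function field of $\bbP(L_P\otimes\bbC^2)$. Hence, for nonempty independent $P$,
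\begin{equation}\label{eq:local}
2\dim L_P-1\geq|P|,\quad\text{with equality if and only if $z$ is local on $P$.}
\end{equation}
If $I$ is a circuit, Lemma \ref{lem:gale} shows that the same holds for $L^\perp$ and $\zeta$.

The first lemma is an analogue of the theorem of Engel and Schneider on symmetric matrices \cite{ES}.
\begin{lemma}\label{lem:selfdual}
If $I$ is a circuit and $L$ is self-dual, then $x$ is constant on $I$.
\end{lemma}
\begin{proof}
Let $L^\perp=c\odot L$, so that we may take $\zeta=c\odot z$. Put $L''=(1./c)\odot(L')^\perp$. Then $V_2(L'')=V_2(L)$ by Lemma \ref{lem:gale}. Since $\zeta'=\zeta./x$, the relative gain of $(L,L'')$ is $1./x$.

Fix a generic $u^0$ with stress $w$, and two indices $i\neq j$. Let $T$ be the space of all $u\in L\otimes\bbC^2$ such that $u_k$ is a multiple of $u^0_k$ for every $k\neq i,j$. Any $|I|-1$ of the forms $w_k$ are independent, with common kernel $\bbC u^0$. So $T$ is a plane, and $u\mapsto u_i$ maps it isomorphically onto $\bbC^2$. The same holds for the planes defined by these directions for $L'$ and $L''$.

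With the normalization $x_i=1$, both $u\mapsto x\odot u$ and $u\mapsto u./x$ are therefore linear on $T$. Thus $z_k$, $x_kz_k$ and $z_k/x_k$ are nonzero linear forms on $T$, for every $k$. The product of the last two is $z_k^2$, so $x_k$ is constant along $T$. As $i$ and $j$ vary, these planes span $L\otimes\bbC^2$. All ratios of $x$ therefore have zero differential at $u^0$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $I$ be a circuit and $P\subsetneq I$. Suppose that $x$ and $\zeta$ are local on $P$, and that $x$ is not constant on $P$. Then there are a set $P_0\subset P$ and nonzero forms $b\in L^*$, $b'\in(L')^*$ with the following properties: $x$ is not constant on $P_0$, $t_b=t_{b'}$, and the differentials $dt_b$ and $dt_i$, $i\in P_0$, form a circuit.
\end{lemma}
\begin{proof}
Choose a minimal $P_0\subset P$ on which $x$ is local and not constant, and on which at least one of $z,\zeta$ is local. We show that both are local on $P_0$. The argument is symmetric in $z$ and $\zeta$, so assume that $\zeta$ is local.

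For $i,j\in P_0$, write $i\sim j$ if $z_i/z_j$ depends only on $t_{P_0}$. If $i\sim j$, then merging the indices $i$ and $j$ in $L_{P_0}\otimes\bbC^2$ leaves the dimension of the direction variety equal to $|P_0|$. By \eqref{eq:lovasz}, there is a partition $\Pi$ of $P_0$ with $e(\Pi)=|P_0|$ in which $i$ and $j$ share a part. By \eqref{eq:local}, $z$ is local on that part, which is therefore contained in the class of $i$. Hence $z$ is local on every equivalence class.

For distinct $i,l\in P_0$, write $d\log(x_i/x_l)=\sum_{k\in P_0}\gamma_kw_k$. By Lemma \ref{lem:key}, $\gamma_i=\gamma_l$. If this coefficient is nonzero, then
\[
\frac{\partial_i\log(x_i/x_l)}{\partial_l\log(x_i/x_l)}=\frac{z_i\zeta_i}{z_l\zeta_l}
\]
depends only on $t_{P_0}$, and so $i\sim l$. Consequently,
\begin{equation}\label{eq:partial}
\partial_l\log(x_i/x_l)=0\qquad\text{whenever }i\not\sim l.
\end{equation}
Subtracting two instances of \eqref{eq:partial} shows that $x$ is local on each class. If there were several classes, minimality would make $x$ constant on each of them. Then \eqref{eq:partial} would hold for all $i,l\in P_0$, and $x$ would be constant on $P_0$. So there is a single class, and $z$ is local on $P_0$.

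Now $z,\zeta,z'$ and $\zeta'$ are all local on $P_0$. By \eqref{eq:local},
\[
\kappa(P_0)=\dim L_{P_0}+\dim(L^\perp)_{P_0}-|P_0|=1,
\]
and likewise for $L'$. Let $b$ and $b'$ be the associated forms. The nonzero form $\sum_{i\in P_0}w_i=-\sum_{i\notin P_0}w_i$ lies in $b\otimes(\bbC^2)^*$ and vanishes at $u$. Therefore
\[
\sum_{i\in P_0}z_i\zeta_i\,dt_i=\mu\,dt_b\qquad\text{with }\mu\neq0.
\]
Since $P_0$ is independent, this relation gives the required circuit. The action of $\mathrm{GL}_2$ on $L\otimes\bbC^2$ contains two flows that act on every $t_a$ by $t\mapsto t+\epsilon$ and $t\mapsto e^\epsilon t$. Evaluating the relation on their vector fields gives
\[
\mu=\sum_{i\in P_0}z_i\zeta_i,\qquad\mu t_b=\sum_{i\in P_0}z_i\zeta_it_i.
\]
The same formulas hold for $L'$, and $z'_i\zeta'_i=z_i\zeta_i$. Hence $t_b=t_{b'}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:two}]
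Suppose that $x$ is not constant on $I$. We construct a balanced core that is not self-dual.

Call a pair of nonzero forms $(b,b')\in L^*\times(L')^*$ \emph{matched} if $t_b=t_{b'}$. Adjoining matched pairs as new coordinates of $L$ and $L'$ preserves the equality of the direction varieties. It also preserves connectedness, because $dt_b\neq0$ lies in the span of the $dt_i$. Among all families of matched pairs that form a circuit on which the relative gain is not constant, choose one, $C$, of minimum size $h$. Such families exist, since any two elements of a connected matroid lie in a common circuit. Adjoin $C$ to $I$ as a disjoint set of indices, and let $\calM$ now denote the matroid on $I\cup C$.

Put $Q=L_C$. By \eqref{eq:rho}, $\dim Q=h/2$. By Lemma \ref{lem:selfdual}, $Q$ is not self-dual, and so $h\geq4$. Let $\sum_{q\in C}w_q=0$ be the stress on $C$. Any three of the $w_q$ are independent. It remains to prove that $Q$ is a core of the original subspace.

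\emph{Step 1: if $S$ is a circuit of the contraction $\calM/C$, then the intersection of $\spn\{dt_i\}_{i\in S}$ with $\spn\{w_q\}_{q\in C}$ is either zero or spanned by a single $w_q$.}

If the intersection is not zero, then $S$ is independent in $\calM$, and the intersection is spanned by one form $\theta=\sum_qc_qw_q$. Partition $C$ into the level sets $K_1,\dots,K_r$ of $q\mapsto c_q$, where $r\geq2$. The relations supported in $C\cup S$ form a two-dimensional space. The one that vanishes on $K_d$ has support $C_d=(C\setminus K_d)\cup S$, so each $C_d$ is a circuit.

For $i,j\in C$, write $d\log(x_i/x_j)=\sum_{q\in C}\gamma^{ij}_qw_q$. The vector $\gamma^{ij}$ is unique up to adding a constant vector, and $\gamma^{ij}_i=\gamma^{ij}_j$ by Lemma \ref{lem:key}. Suppose that $i,j\notin K_d$. Applying Lemma \ref{lem:key} to $C_d$, we may take $\gamma^{ij}=\mu c+\gamma'$, where $\mu$ is a scalar and $\gamma'$ vanishes on $K_d\cup\{i,j\}$. If $c_i\neq c_j$, then $\mu=0$. We have shown two facts:
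\begin{enumerate}
\item If $i,j\in K_a$, then $\gamma^{ij}$ takes a single value on each $K_d$ with $d\neq a$.
\item If $i\in K_a$ and $j\in K_b$ with $a\neq b$, then $\gamma^{ij}$ takes a single value on $\{i,j\}\cup(C\setminus(K_a\cup K_b))$.
\end{enumerate}

Let $i,j\in K_a$ and $l\in K_b$, where $b\neq a$. By the second fact, $\gamma^{ij}=\gamma^{il}-\gamma^{jl}$ has the same value at $l$ as on $C\setminus(K_a\cup K_b)$. With the first fact, this shows that $\gamma^{ij}$ takes a single value outside $K_a$. Thus $x$ is local on each $K_a$.

The vector $\zeta$ of the stress $w$ is also local on $K_a$. Indeed, $C\cup S$ and $C_a$ are connected, so \eqref{eq:rho} gives $2\dim L_{C\cup S}=h+|S|-1$ and $2\dim L_{C_a}=h+|S|-|K_a|$. The projection $M$ of $(L_{C\cup S})^\perp$ to $K_a$ therefore has dimension
\[
|K_a|-\dim L_{C\cup S}+\dim L_{C_a}=(|K_a|+1)/2.
\]
Since $(\zeta_q(1,t_q))_{q\in K_a}$ lies in $M\otimes\bbC^2$, the $t_q$ and the ratios of $\zeta$ on $K_a$ generate a field of transcendence degree at most $|K_a|$. The $t_q$ alone attain this degree.

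Suppose that $x$ is constant on every $K_a$. Then $\gamma^{ij}$ does not depend on the choice of $i\in K_a$ and $j\in K_b$. By the second fact, it is a constant vector. So $x$ is constant on $C$, contrary to the choice of $C$.

Hence Lemma \ref{lem:descent} applies to $(L_C,L'_C)$ and some $K_a$. It yields a circuit of matched pairs, of size at most $|K_a|+1$, on which $x$ is not constant. By minimality, $|K_a|=h-1$. So $\theta$ is a multiple of $w_q$, where $q$ is the remaining element of $C$.

\emph{Step 2: construction of the partition.}

Choose a basis $B\subset I$ of $\calM/C$. For each $i\in I\setminus B$, write
\begin{equation}\label{eq:fund}
dt_i-\sum_{j\in B}m_{ij}\,dt_j=\theta_i\in\spn\{w_q\}_{q\in C}.
\end{equation}
By Step 1, either $\theta_i=0$, or $\theta_i$ is a nonzero multiple of a unique $w_q$. In the latter case we give $i$ the color $q$. Form the bipartite graph on $I$ with an edge $ij$ whenever $m_{ij}\neq0$. A component of this graph with no colored vertex would be a separator of $\calM$. So every component has a colored vertex.

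No component has two colors. Otherwise, take a shortest path $i_0,j_1,i_1,\dots,j_p,i_p$ between vertices of different colors. It has no chords, and its inner vertices are uncolored. Combine the equations \eqref{eq:fund} for $i_0,\dots,i_p$ so as to cancel $dt_{j_1},\dots,dt_{j_p}$. This combination is unique up to a scalar, and all its coefficients are nonzero. By uniqueness, the support of its left side is a circuit of $\calM/C$. Its right side is a combination of two different $w_q$ with nonzero coefficients. As any three of the $w_q$ are independent, this contradicts Step 1.

Let $P_q$ be the union of the components of color $q$, and let $s=\dim L$. By \eqref{eq:fund}, the set $P_q\cup\{q\}$ is connected in $\calM$ and has rank $|B\cap P_q|+1$. Since $|B|+h-1=2s-1$,
\begin{equation}\label{eq:sum}
\sum_{q\in C}\rho(P_q\cup\{q\})=2s.
\end{equation}
Each term is at most $2s-(h-1)<\rho(I)$, so at least two of the $P_q$ are nonempty. Connectedness of the original subspace then gives $\sum_q\rho(P_q)\geq2s$. Thus $\rho(P_q)=\rho(P_q\cup\{q\})$ for every $q$. In particular, $P_q\neq\emptyset$ and $dt_q\in\spn\{dt_i\}_{i\in P_q}$. At a generic point, $dt_a$ is a nonzero element of $a\otimes(\bbC^2)^*$, so $a_q\in\spn\{a_i\}_{i\in P_q}$. The original subspace therefore satisfies
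\[
L\subset\Bigl\{y\in\bigoplus_qL_{P_q}:(a_q(y))_{q\in C}\in Q\Bigr\}.
\]
By \eqref{eq:rho} and \eqref{eq:sum}, the right side has dimension $\sum_q(\dim L_{P_q}-1)+h/2=s$. So \eqref{eq:core} holds, and $Q$ is a core of $L$.
\end{proof}

\section{Proof of Lemma \ref{lem:cores}}\label{app:cores}
Suppose that $L_J$ has a balanced core $Q$ that is not self-dual. Choose one whose partition $\Pi=\{P_1,\dots,P_h\}$ of $\widehat G$ has the fewest parts. Then $h\geq4$. We show that $Q$ is equivalent to the core of a twin. The first two steps follow the standard uncrossing arguments for $2$-separations of matroids \cite{CE}.

\emph{Step 1: $\kappa(P_S)\geq2$ whenever $2\leq|S|\leq h-2$.} Suppose that $\kappa(P_S)=1$, with associated form $b$. By \eqref{eq:coredim}, $\dim Q_S+\dim Q_{S^c}=h/2+1$, and $b$ is the form on $Q$ common to $Q_S$ and $Q_{S^c}$. The index set of $Q$ is a circuit, so $2\dim Q_S-1\geq|S|$ and $2\dim Q_{S^c}-1\geq|S^c|$. Both must be equalities. Merging the parts in $S^c$, or those in $S$, thus gives two balanced cores with fewer parts:
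\[
\{(y_S,b(y)):y\in Q\}\qquad\text{and}\qquad\{(y_{S^c},b(y)):y\in Q\}.
\]
By minimality, both are self-dual. A balanced subspace is self-dual exactly when a nondegenerate diagonal quadratic form vanishes on it. So there are nonzero $c_k$ with $\sum_{k\in S}c_ky_k^2=b(y)^2=-\sum_{k\notin S}c_ky_k^2$ on $Q$. Then $Q$ is self-dual, a contradiction.

\emph{Step 2: if $\kappa(T)=1$, then $T$ or $T^c$ lies in a single part.} Otherwise, each of $T$ and $T^c$ meets at least two parts. Since $h\geq4$, we can choose $S$ with $2\leq|S|\leq h-2$ such that $T$ meets every part in $S$ and $T^c$ meets every other part. For $k\in S$, submodularity gives
\[
\kappa(T\cup P_k)\leq\kappa(T)+\kappa(P_k)-\kappa(T\cap P_k)\leq1.
\]
In this way we add the parts in $S$ to $T$ one at a time, and then add the other parts to its complement. We arrive at $\kappa(P_S)\leq1$, contrary to Step 1.

\emph{Step 3: the action of translations.} The function $\kappa$ is invariant under translations of $\widehat G$. Let $K\subset\widehat G$ be the stabilizer of $\Pi$. Translating $J$ or $\Pi$ only replaces the core by an equivalent one, up to relabeling.

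If $K=\widehat G$, then $\Pi$ consists of the cosets of a subgroup $H^\perp$. By Lemma \ref{lem:fourier}, $H$ has exactly one split coset. Since $Q$ is balanced, it is the core of a twin of type I.

Now suppose that $K\neq\widehat G$, and let $\chi\notin K$. The partition $\chi\Pi$ differs from $\Pi$ and has the same number of parts. So some $\chi P_l$ lies in no part of $\Pi$. By Step 2, $\chi P_l^c\subset P_k$ for some $k$, and hence $|P_k|+|P_l|\geq n$. As $h\geq4$, this forces $k=l$ and $|P_k|\geq n/2$. Only one part can be this large; call it $P_h$.

We have shown that $\chi P_h^c$ is disjoint from $P_h^c$ for $\chi\notin K$. For $\chi\in K$, it equals $P_h^c$. Thus $P_h^c$ is a coset of $K$, and we may translate $\Pi$ so that it is $K$. The parts $P_1,\dots,P_{h-1}$ form a $K$-invariant partition of $K$, so they are the cosets of a proper subgroup of $K$. Write $K=H^\perp$, and write this subgroup as $H_1^\perp$, where $H\subsetneq H_1$. Both $H^\perp$ and $H_1^\perp$ have $\kappa=1$. By Lemma \ref{lem:fourier}, each of $H$ and $H_1$ has exactly one split coset. Since $Q$ is balanced, it is the core of a twin of type II. \qed

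\end{document}
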